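\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\elabel}[1]{\label{eq:#1}}
\newcommand{\eref}[1]{Eq.~(\ref{eq:#1})}
\renewcommand{\section}[1]{\medskip{\it #1} --- }
\newcommand{\thm}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Quasi-equilibrium requires criticality in a model of atmospheric precipitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical rainfall picks up sharply at a particular column water vapour. From satellite statistics near this onset, Peters and Neelin\cite{PN} inferred that convective quasi-equilibrium (QE)\cite{AS} is a form of self-organized criticality (SOC).\cite{BTW} Similar statistics were later obtained from prescribed thresholds,\cite{Muller,HS} which left the inference in doubt. Here we prove it for a two-dimensional moisture budget coupled to convection that spreads between neighbouring columns. For slow forcing and weak rain-out, strict QE holds if and only if the rain area per spontaneous initiation is much larger than one column and much smaller than the area mixed in one recharge time. The QE threshold is then necessarily the critical point of a continuous transition. All rain falls at that point, and the rain field seen from a raining column converges to the incipient infinite cluster of percolation. The forcing and the non-divergent winds may vary arbitrarily in space and time. In this model the satellite diagnostics have exponents $\beta=5/36$ and $\gamma/\nu=43/24$. We also prove self-organization for every finite-range triggering rule that can percolate, including rules with finite propagation speed and an absorbing state.
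\end{abstract}
\maketitle

Self-organized criticality is commonly attributed to a feedback of the order parameter on the tuning parameter of an ordinary phase transition.\cite{Sornette,DVZ} Such feedback can also produce wide excursions about the critical point,\cite{BM} and proofs of convergence are few. They cover forest fires on the complete graph,\cite{RT} invasion percolation, which selects a global minimum at each step,\cite{JaraiInv} and percolation whose parameter is a prescribed function of the whole configuration.\cite{CF} For local driven-dissipative dynamics, the strongest result we know identifies the self-organized and critical densities of activated random walk in one dimension.\cite{HJJM}

For the atmosphere, Peters and Neelin reported three signatures: a power-law pickup of precipitation $P$ with column water vapour $w$, a variance peak that decays anomalously under spatial averaging, and a concentration of rainy observations near the onset.\cite{PN} They called for a model in which short-range excitation produces this behaviour. Later models reproduce many observed statistics with an onset threshold supplied as an input.\cite{Muller,SN,HS,AN,LOR} Evidence for a collective transition comes from observed clusters\cite{PNN} and from models of cold pools\cite{Haerter} and gravity waves.\cite{CTK} The last of these, a cellular automaton, shows percolation-like criticality numerically. To our knowledge, QE has not been derived from such interactions, nor has its threshold been proved to be a critical point. We do both, and find the exact range of parameters in which this happens (Theorem~2).

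The model combines a random local barrier to convection, in the spirit of Ref.~\onlinecite{Muller}, with ignition and spreading as in forest-fire models.\cite{DS} Moisture acts as a transported resource, a type of feedback also studied in excitable networks.\cite{Virkar} Columns $x$ occupy an $N\times N$ periodic triangular lattice, and time $t=0,1,\dots$ counts convective cycles. Each column holds water vapour $w_t(x)\in[0,1]$. In each cycle it draws a uniform variable $U_t(x)\in[0,1]$ and is \emph{ready} if $U_t(x)<F(w_t(x))$. It also receives a \emph{seed} with probability $f\in(0,1)$. All draws are independent of each other and of the past. The continuous function $F$ vanishes on $[0,w_d]$, with $w_d>0$, has a continuous positive derivative on $[w_d,1]$, and satisfies $F(1)=1$.

A \emph{triggering rule} assigns to each space-time site a finite, translation-invariant set of \emph{parents} in the same or earlier cycles. A ready site convects if it is seeded or is triggered by a convecting parent. Precisely, $a_t(x)=1$ if a chain of ready sites, each a parent of the one before, leads from $(x,t)$ to a ready seeded site. Otherwise $a_t(x)=0$. Our main example is the \emph{instantaneous rule}, whose parents are the six neighbours in the same cycle. An event then finishes before the slow variables change, as a sandpile avalanche does. In the \emph{delayed rule} the parents are the column and its six neighbours in the previous cycle, so convection spreads at finite speed.

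The moisture budget is
\begin{equation}
w_{t+1}=(1-h)\,K_t\,(w_t-\eps a_t)+h\,e_t .
\elabel{budget}
\end{equation}
A convecting column rains out an amount $\eps\le w_d$. Evaporation and subsidence relax $w$ at rate $h$ towards a field $e_t(x)\in[0,1]$. The doubly stochastic matrix $K_t$ describes non-divergent wind and eddy mixing. Its entry $K_t(x,y)$ is at least a fixed $\kappa>0$ when $y$ is $x$ or a neighbour, and is zero otherwise. Both $K_t$ and $e_t$ may depend in any way on the history, including $a_t$.

We take $h\le1/9$ and $N\ge h^{-1/2}$. Brackets $\ave{\cdot}$ denote the expectation averaged over all columns and over $0\le t<T$, where $hT\ge2$. The initial state is arbitrary. Two ratios matter:
\begin{equation}
r=h/\eps,\qquad s=r/f .
\end{equation}
By water balance, $r$ sets the raining area fraction, so $s$ sets the rain area per seed.

When $w$ is held uniform, the ready sites form a percolation process of density $F(w)$. Let $p_c$ be the density above which infinite chains of parents occur, and define $w_c$ by
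\begin{equation}
F(w_c)=p_c .
\elabel{wc}
\end{equation}
For the instantaneous rule $p_c=1/2$. For the delayed rule with $f=0$, $w_c$ marks a continuous absorbing-state transition.\cite{BG} The value $w_c$ appears nowhere in the dynamics, and the response $F$ of a single column is smooth there.

We begin with the order parameter and its variance. Let $P_L$ and $w_L$ be the means of $a$ and $w$ over an $L\times L$ block, so that $P_L$ is the rain rate in units of $\eps$. Let $M_k(w)$ be the $k$th moment of $P_L$ on the infinite lattice at uniform $w$, and put $\sigma_P^2=M_2-M_1^2$. Write $\G_t$ for the history before the draws of cycle $t$, which includes $w_t$.

\thm{Theorem 1.} {\it Consider the instantaneous rule.

(a) For $k=1,2$, and for all winds and forcing,
\begin{equation}
\ave{\big|\E[P_L^k|\G_t]-M_k(w_L)\big|}\le \frac{C\sqrt h}{f^2}\Big(L+\frac1f\Big).
\elabel{sample}
\end{equation}

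(b) Fix $f$ and $w^\circ\in(w_d,1)$, and set $e\equiv1$ and $r=M_1(w^\circ)/(1-w^\circ)$. Then $\ave{(w-w^\circ)^2}\to0$ as $h\to0$ and $hT\to\infty$.

(c) In the limit $f\to0$, $M_1$ vanishes for $w\le w_c$, and
\begin{align}
M_1(w)&=(w-w_c)^{5/36+o(1)}, && w\downarrow w_c,\elabel{beta}\\
\max_w\sigma_P^2(w;L)&=L^{-5/24+o(1)}, && L\to\infty .\elabel{fss}
\end{align}
The maximum lies at $w-w_c=L^{-3/4+o(1)}$. For fixed $f>0$ and $w_d<w<w_c$, $L^2\sigma_P^2$ has a finite positive limit.}
\medskip

Part (a) justifies the satellite procedure within the model. Binning the driven system by $w_L$ recovers the moments of the undriven transition. In a bin holding a fraction $q$ of the data, the error is at most $1/q$ times the right side of \eref{sample}. Part (b) shows that suitable forcing populates any chosen bin. Part (c) gives the first two signatures, and also the return to $L^{-2}$ scaling observed in dry air. For the susceptibility $L^2\sigma_P^2$ it yields $\gamma/\nu=43/24$. These exponents are the known ones of planar percolation,\cite{LSW,SW} and the variance estimate uses standard finite-size arguments.\cite{BCKS} The new point is that they govern the coupled system.

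The third signature, the residence of the system near $w_c$, depends on the feedback. We study it in the \emph{slow limit}, meaning any sequence of parameters with
\begin{equation}
\eps\to0,\qquad r\to0,\qquad hT\to\infty .
\end{equation}
No order of limits or relation between their speeds is imposed. Strict QE is the closure in which all water above a threshold $w_*$ rains out at once:\cite{FMP}
\begin{equation}
W_{t+1}=(1-h)K_t\min(W_t,w_*)+he_t ,
\elabel{hard}
\end{equation}
with $W_0=\min(w_0,w_*)$. We say that a sequence $(h,\eps,f)$ \emph{obeys strict QE at} $w_*\in(w_d,1)$ if $\ave{(w-W)^2}\to0$ for all admissible choices of $N$, $T$, initial state, winds and forcing. The same realized $K_t$ and $e_t$ are used in Eqs.~(\ref{eq:budget}) and (\ref{eq:hard}).

\thm{Theorem 2.} {\it Consider the instantaneous rule in the slow limit.

(a) Strict QE holds at $w_*$ if and only if
\begin{equation}
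s\to\infty,\qquad hs\to0,\qquad w_*=w_c .
\elabel{window}
\end{equation}

(b) In that case $\ave{a\,|w-w_c|}/r\to0$.

(c) Suppose in addition that $\liminf\ave a/r>0$, as happens whenever $\liminf\ave e>w_c$. Under $\ave\cdot$ conditioned on $a_t(x)=1$, the value $w_t(x)$ tends to $w_c$ in probability. On every finite window, the set $\{y:a_t(x+y)=1\}$ converges in law to Kesten's incipient infinite cluster.\cite{KestenIIC}}
\medskip

The residence distribution thus has the observed asymmetry. Its dry side is set by transport through \eref{hard}, it has no weight above $w_c$, and its raining part collapses onto $w_c$. Part (c) shows that the state reached is itself critical. In the limit, the mean raining area within distance $n$ of a raining column is $n^{91/48+o(1)}$. This gives an exact form to the proposed analogy between mesoscale systems and critical clusters.\cite{PN,PNN}

Self-organization does not depend on instantaneous spreading, isotropy or exact solvability.

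\thm{Theorem 3.} {\it For any triggering rule with $p_c<1$, strict QE at $w_c$ and conclusion (b) of Theorem~2 hold in the slow limit if $s\to\infty$, $\eps s\to0$ and $hs^3\to0$. For the delayed rule it suffices that $s\to\infty$, $\eps^3s\to0$ and $hs\to0$.}
\medskip

These conditions involve no fine tuning. If seeds arrive at the driving rate, $f=h$, then $s=1/\eps$ and $hs=r$. The conditions for both the instantaneous and the delayed rule then hold along every slow limit.

For meteorology, Theorem~2 means that QE and criticality cannot be separated in this model. If seeds account for a finite share of the rain, no threshold holds the water vapour under all forcing. The same is true if the rain area per seed reaches the area $1/h$ that is mixed during one recharge time. Between these extremes a sharp adjustment emerges from columns that respond gradually. By \eref{wc}, its threshold depends on the geometry of triggering as well as on column thermodynamics.

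These are theorems about an idealized atmosphere, and we analyse no new data. The solvable rule does not reproduce the satellite exponents. It gives $0.139$ for the pickup and $0.208$ for the variance decay, against the reported $0.215$ and $0.46(4)$.\cite{PN} Those values remain unexplained, although Theorem~3 shows that the identification of QE with a critical point is not tied to one universality class. Necessity and the cluster limit are proved only for the instantaneous rule. Fixed $\eps$ and correlated barriers are not treated.

\section{Methods}
Distances are in the maximum norm of lattice coordinates, and $S_n(x)$ is the square of radius $n$ about $x$. Positive constants $c,C$ depend only on $F$, $\kappa$, the rule and any subscripts. In percolation at density $p$, a site is open if $U<p$. The cluster $\Cl$ consists of the sites reached from the origin by open chains, and $\theta(p)=\Pr(|\Cl|=\infty)$. We use Harris' inequality, the van den Berg--Kesten--Reimer (BKR) inequality,\cite{BKR} and the following facts. Facts 3--5 concern the triangular lattice.

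1. For every rule, $\E_p|\Cl|<\infty$ when $p<p_c$.\cite{AB}

2. For the delayed rule with $p>p_c$, the following holds almost surely on $\{|\Cl|=\infty\}$ for all large $j$. On a deterministic set of at least $c_pj^2$ sites, generation $j$ of $\Cl$ coincides with generation $j$ of the process started from all sites (Ref.~\onlinecite{HSz}, Theorem~1).

3. For $p>1/2$, the probability of a closed path from a given site to distance $n$ decays exponentially.\cite{Nolin}

4. Let $\pi_p(n)$ be the probability of an open path to distance $n$, let $\pi=\pi_{1/2}$, and let $\xi(p)$ be the characteristic length, with $\xi(1/2)=\infty$. Then\cite{KestenScal,LSW,SW,Nolin} $\pi(n)=n^{-5/48+o(1)}$ and $\xi=(p-\frac12)^{-4/3+o(1)}$. For $p>1/2$, $\pi_p(n)\asymp\pi(\min(n,\xi))$ and $\theta\asymp\pi(\xi)$. For $n\le\xi$, open and closed circuits in $S_{2n}\setminus S_n$ each have probability at least $c$. For $n\ge\xi$, a closed path of diameter $n/2$ occurs in $S_{2n}$ with probability at most $C\exp(-cn/\xi)$.

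5. Condition critical percolation on an open path from the origin to a circuit surrounding $S_m$. As $m\to\infty$, its law converges locally, uniformly in the circuit, to the incipient infinite cluster measure. Under that measure $\E|\Cl\cap S_n|\asymp n^2\pi(n)$.\cite{KestenIIC,JaraiIIC}

\medskip\emph{Budget and smoothness.} Averaging \eref{budget} gives
\begin{equation}
\Big|(1-h)\frac{\ave a}{r}-\ave{e-w}\Big|\le\frac1{hT},
\quad\text{so}\quad \ave a\le2r .
\elabel{mass}
\end{equation}
Let $\|g\|^2$ be the spatial mean of $g^2$, and put $|\nabla g|^2(x)=\sum_{y\sim x}(g(y)-g(x))^2$. Since $K$ is doubly stochastic, $\|g\|^2-\|Kg\|^2$ is the spatial mean of
\[
\tfrac12\sum_{y,z}K(x,y)K(x,z)\big(g(y)-g(z)\big)^2\ge\kappa^2|\nabla g|^2(x).
\]
Put $v=w-\eps a$, so that $0\le v\le w$. Convexity gives
\[
\|w_{t+1}\|^2\le\|K_tv_t\|^2+h\le\|w_t\|^2-\kappa^2\|\nabla v_t\|^2+h .
\]
Summing over $t$ yields $\ave{|\nabla v|^2}\le2h/\kappa^2$. Also $\eps^2\ave{|\nabla a|^2}\le12\eps^2\ave a\le24\eps h$, and $|w_{t+1}-w_t|\le h+|\nabla v_t|+\eps a_t$. By Cauchy--Schwarz along a path, it follows that
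\begin{equation}
\ave{\big(w(z')-w(z)\big)^2}\le Ch\,|z'-z|^2
\elabel{smooth}
\end{equation}
for each fixed space-time displacement with $z'$ no later than $z$. Terms at negative times are omitted. Locally rough moisture therefore has frequency $O(h)$, which is negligible even compared with the rain frequency $r=h/\eps$. This is why the winds need no regularity.

\medskip\emph{Comparison.} Suppose that $W_{t+1}=(1-h)K_t(W_t-Q_t)+he_t$, with $0\le Q\le2h$ and $W_0\in[0,1]$. Then $D=w-W$ satisfies
\[
(1+h)\|D_{t+1}\|^2\le\|D_t-\eps a_t+Q_t\|^2 ,
\]
because $K_t$ is a contraction. Expand the square, use $(\eps a-Q)^2\le\eps^2a+4h^2$, sum over $t$ and divide by $hT$:
\begin{equation}
\ave{D^2}+2\ave{D\Big(\frac ar-\frac Qh\Big)}\le\frac2{hT}+2\eps+4h .
\elabel{compare}
\end{equation}

\medskip\emph{Proof of Theorem 1.} (a) Condition on $\G_t$. For $x$ in the block, use the same draws to explore its cluster site by site at the uniform density $F(w_L)$. Stop at the first open seeded site. The outcome agrees with $a_t(x)$ unless an examined site $y$ has $U_t(y)$ between $F(w_L)$ and $F(w_t(y))$. Whether $y$ is examined is independent of $U_t(y)$. It requires $|y-x|$ open sites to have been found unseeded, so it has probability at most $(1-f)^{|y-x|}$. By \eref{smooth}, the mean probability of disagreement is at most
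\[
C\sqrt h\sum_y(1-f)^{|y-x|}(|y-x|+L)\le\frac{C\sqrt h}{f^2}\Big(L+\frac1f\Big).
\]
To pass from the torus to the plane, we may assume $L\le N/2$, since \eref{sample} is otherwise trivial. Restricting chains to fewer than $N/8$ steps changes each outcome with probability at most $C/(fN)\le C\sqrt h/f$. The restricted outcomes have the same joint law on both lattices. Finally, $|P^k-P'^k|\le2|P-P'|$ on $[0,1]$.

(b) Apply \eref{compare} with $W\equiv w^\circ$ and $Q=h(1-w^\circ)/(1-h)$. Part (a) with $L=1$ lets us replace $a$ by $M_1(w)$. This gives
\[
\ave{D^2}+\tfrac2r\ave{(w-w^\circ)\big(M_1(w)-M_1(w^\circ)\big)}\le o(1).
\]
The second term is non-negative because $M_1$ is increasing.

(c) As $f\to0$, $a(x)$ becomes the indicator that $x$ lies in an infinite cluster at $p=F(w)$. Thus $M_1=\theta(p)$, and Fact~4 gives \eref{beta}. Let $p>1/2$. For $n=\lfloor|x-y|/3\rfloor\ge1$, independence of disjoint squares gives
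\[
\mathrm{Cov}(a(x),a(y))\le\pi_p(n)^2-\theta^2\le2\pi_p(n)\,[\pi_p(n)-\theta].
\]
Suppose $n>4\xi$. A finite cluster reaching distance $n$ is surrounded by a closed circuit. Its farthest site lies at a distance in $[2^jn,2^{j+1}n)$ for some $j\ge0$. The piece of diameter $2^{j-1}n$ starting at that site avoids $S_\xi$. The existence of such a piece is independent of the open arm inside $S_\xi$. Summing over $j$ gives $\pi_p(n)-\theta\le C\pi(\xi)\exp(-cn/\xi)$. For every $n$, the covariance is therefore at most $C\pi(\min(n,\xi))^2\exp(-cn/\xi)$. Summing over the block gives, for any $\eta>0$,
\[
\sigma_P^2\le C_\eta L^{-5/24+\eta}
\begin{cases}(\xi/L)^{43/24},&\xi\le L,\\ (L/\xi)^{c},&\xi>L.\end{cases}
\]
In the second case we have bounded $\E P_L^2$ directly. Rain at $x$ and $y$ requires the two arms and, independently, the absence of closed circuits in the dyadic annuli between radii $2L$ and $\xi$.

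Conversely, if $\xi\ge L$, a closed circuit surrounds the block with probability at least $c$. Then $P_L=0$, so $\sigma_P^2\ge c\theta^2$. Taking $p=\frac12+L^{-3/4-\eta}$ with $\eta$ arbitrarily small proves \eref{fss}. The upper bounds force $\xi=L^{1+o(1)}$ at the maximum, which locates it. For $0<p<1/2$ and $f>0$, the covariances are non-negative by Harris' inequality. They decay exponentially by Fact~3 with open and closed exchanged. Hence $L^2\sigma_P^2$ tends to their finite, positive sum.\hfill$\square$

\medskip\emph{No rain below $w_c$.} We show for every rule that, if $s\to\infty$, then for each small $\delta>0$
\begin{equation}
\ave{a\,\ind{w\le w_c-\delta}}/r\to0 .
\elabel{below}
\end{equation}
Put $p=F(w_c-\delta/2)<p_c$. Let $B_\ell(z)$ be the set of sites within $\ell$ parent steps of $z$. If $a(z)=1$ and $w(z)\le w_c-\delta$, one of three events occurs.

First, $w$ may differ from $w(z)$ by more than $\delta/2$ somewhere in $B_\ell(z)$. By \eref{smooth} this has frequency at most $C_{\ell,\delta}h$. Second, $B_\ell(z)$ may contain a seed, which has probability at most $|B_\ell|f$. Otherwise, take a self-avoiding chain $z=z_0,z_1,\dots$ to a seed. Its first $\ell$ sites have $U<p$, and $z'=z_\ell$ convects by virtue of the remaining sites.

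Let $u(z')$ be the probability of a self-avoiding $p$-open chain of $\ell$ sites from $z$ whose last site has $z'$ as a parent. Condition on the history before the cycle of $z'$. The later draws have a product law, and $a(z')$ depends only on the draws of its own cycle. The two parts of the chain use disjoint draws. By BKR, the third event with a given $z'$ has probability at most $u(z')\Pr(a(z')=1)$. Moreover $\sum_{z'}u(z')\le C\,\E_p[|\Cl|;|\Cl|\ge\ell]$. Using \eref{mass}, the left side of \eref{below} is at most
\[
C_{\ell,\delta}\,\eps+|B_\ell|/s+C\,\E_p[|\Cl|;|\Cl|\ge\ell].
\]
Take the slow limit, then let $\ell\to\infty$ using Fact~1.

\medskip\emph{No air above $w_c$: instantaneous rule.} Fix small $\delta>0$ and $0<\eta\le1/2$, and put $R=\lfloor\eta h^{-1/2}\rfloor$. We show that, for small $h$ and every $f$,
\begin{equation}
\ave a\ge c_\delta\min(1,fR^2)\Big[\ave{\ind{w\ge w_c+\delta}}-\frac{C\eta^2}{\delta^2}\Big].
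\elabel{lower}
\end{equation}
For $y\in x+[0,R)^2$, join $x$ to $y$ by a centre line $\Lambda$ that follows first one lattice axis and then the other. Let $\Gamma$ be the corridor of sites within $m=\lfloor\sqrt R\rfloor$ of $\Lambda$. Each site of $\Gamma$ is at most $2m$ steps from $\Lambda$ within $\Gamma$. Hence $\Omega=\max_\Gamma|w-w(x)|$ satisfies
\[
\Omega\le\sum_\Lambda|\nabla w|+\Big(2m\sum_\Gamma|\nabla w|^2\Big)^{1/2}.
\]
Since $|\Lambda|\le2R$ and $|\Gamma|\le CRm$, \eref{smooth} gives $\ave{\Omega^2}\le CR^2h\le C\eta^2$ for each displacement $y-x$.

Suppose $w(x)\ge w_c+\delta$ and $\Omega\le\delta/2$. Given $\G_t$, the ready sites in $\Gamma$ then dominate percolation at $p=F(w_c+\delta/2)>1/2$. In that percolation, both $x$ and $y$ have open arms to distance $m$ with probability at least $\theta(p)^2$. If they have these arms but are not joined in $\Gamma$, planar duality gives a closed path separating them in $\Gamma$. This path meets $\Lambda$. It either surrounds one of the arms or reaches the boundary of $\Gamma$, so its diameter is at least $m$. By Fact~3, such a path has probability at most $C_\delta R\exp(-c_\delta m)$, which tends to zero. Thus $x$ and $y$ are joined with probability at least $\theta(p)^2/2$.

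Let $X\le R^2$ count the sites of $x+[0,R)^2$ in the ready cluster of $x$. Given the ready sites, concavity shows that $x$ convects with probability at least
\[
1-(1-f)^X\ge\frac{X}{2R^2}\min(1,fR^2).
\]
Summing the connection probabilities over $y$ and applying Chebyshev's inequality to $\Omega$ proves \eref{lower}.

If $hs\to0$, then $\min(1,fR^2)/r=\min(1/r,R^2/s)\to\infty$. Since $\ave a\le2r$ and $\eta$ is arbitrary,
\begin{equation}
\ave{\ind{w\ge w_c+\delta}}\to0 .
\elabel{above}
\end{equation}

\medskip\emph{No air above $w_c$: other rules.} Let $b$ bound the parent offsets in space and time. Choose integers $R\to\infty$ with $\eps R\to0$ and $hR^3\to0$. By the same path estimate, $w_t$ differs from $w_t(x)$ by more than $\delta/2$ somewhere in $S_{2bR}(x)$ with frequency at most $C_\delta hR^3$.

Suppose this does not happen and $w_t(x)\ge w_c+\delta$. In one cycle, $w$ can fall at most $\eps+h$ below its minimum over a column and its neighbours. Once $bR(\eps+h)\le\delta/4$, we therefore have $w\ge w_c+\delta/4$ throughout $B_R(x,t+bR)$, whatever the later draws. Every site there with $U<p=F(w_c+\delta/4)$ is ready.

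Assume that the first $R$ generations of a $p$-open cluster contain at least $n(R)$ sites with probability at least $c_\delta$. Then $(x,t+bR)$ convects with conditional probability at least $c_\delta\min(1,fn(R))$. Applying \eref{mass} over $2T\ge T+bR$ cycles gives
\[
\ave{\ind{w\ge w_c+\delta}}\le C_\delta\big[hR^3+r+s/n(R)\big].
\]
For any rule we may take $n(R)=R$, because $\theta(p)>0$. The hypotheses of Theorem~3 allow $s\ll R\ll\min(\eps^{-1},h^{-1/3})$, so \eref{above} follows.

For the delayed rule, the process started from all sites occupies a given site with probability at least $\theta(p)$. By Harris' inequality and Fact~2, generation $j$ of $\Cl$ has mean size at least $c_\delta j^2$ for large $j$. The first $R$ generations thus have mean size at least $c_\delta R^3$, and their size never exceeds $CR^3$. We may therefore take $n(R)=c_\delta R^3$, with a smaller constant. The hypotheses allow $s^{1/3}\ll R\ll\min(\eps^{-1},h^{-1/3})$, which again gives \eref{above}.

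\medskip\emph{Sufficiency.} Take $w_*=w_c$ in \eref{hard} and set $Q=(W-w_c)_+$. Then $W\le w_c+h$ and $Q\le h$, and $W>w_c$ wherever $Q>0$. It follows that $Da\ge a(w-w_c-h)$ and $DQ/h\le(w-w_c)_+$. Insert these bounds in \eref{compare}, and use $|u|=u+2(-u)_+$ with $u=w-w_c$:
\begin{multline*}
\ave{(w-W)^2}+\tfrac2r\ave{a|w-w_c|}\\
\le\tfrac4r\ave{a(w_c-w)_+}+2\ave{(w-w_c)_+}+o(1).
\end{multline*}
By Eqs.~(\ref{eq:mass}), (\ref{eq:below}) and (\ref{eq:above}), the upper limit of the right side is at most $10\delta$ for every small $\delta$. This proves sufficiency in Theorem~2(a), Theorem~2(b) and Theorem~3.\hfill$\square$

\medskip\emph{Necessity.} Assume strict QE at $w_*$. Take $N=\lceil h^{-1/2}\rceil$, $w_0\equiv w_*$ and any constant $e\in(w_*,1]$. Then $w_*\le W\le w_*+h$, so by \eref{mass}
\begin{equation}
\ave{(w-w_*)^2}\to0,\qquad \ave a/r\to e-w_* .
\elabel{test}
\end{equation}
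Ready seeded columns convect, so $\ave a/r\ge\ave{F(w)}/s$. Hence $\limsup F(w_*)/s\le e-w_*$. Letting $e\downarrow w_*$ shows that $s\to\infty$.

Suppose that $hs$ stays bounded away from zero along a subsequence. Let $\Cl_x$ be the ready cluster of $x$. A union bound over its seeds gives, for small $h$,
\begin{equation}
\frac{\ave a}r\le\frac{\ave{|\Cl_x|}}s\le\frac2{hs}\,\frac{\ave{|\Cl_x|}}{N^2}.
\elabel{union}
\end{equation}
By \eref{test}, $hs$ is then also bounded above.

If $w_*\le w_c$, then \eref{test} gives $\ave{|\Cl_x|}/N^2\le\pi_p(\ell)+o(1)$ for every fixed $\ell$ and $p>1/2$. Let $\ell\to\infty$ and then $p\downarrow1/2$. By \eref{union}, $\ave a/r\to0$, contradicting \eref{test}.

If $w_*>w_c$, apply \eref{lower} with $\delta=(w_*-w_c)/2$ and a fixed $\eta$ so small that the bracket eventually exceeds $1/2$. Since $hs$ is bounded, $\liminf\ave a/r$ exceeds a positive constant independent of $e$. This contradicts \eref{test} for $e$ near $w_*$.

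Therefore $hs\to0$, and by sufficiency strict QE also holds at $w_c$. For $e=1$, the solution of \eref{hard} with threshold $w_c$ reaches $[w_c,w_c+h]$ within $O(1/h)=o(T)$ cycles and stays there. Thus $w$ tends in mean square to both $w_*$ and $w_c$, and the two are equal.\hfill$\square$

\medskip\emph{The rain pattern.} By Eqs.~(\ref{eq:mass}) and (\ref{eq:above}), $\liminf\ave e>w_c$ implies $\liminf\ave a/r>0$. The convergence of $w$ in Theorem~2(c) follows from part (b).

For the pattern we use the circuit decomposition of Kesten and J\'arai.\cite{KestenIIC,JaraiIIC} Fix $\delta>0$ and radii $k<n<m<\ell$ about $x$. Let $H$ be the event that $S_\ell$ contains no seed in this cycle and that $|w-w_c|\le2\delta$ throughout $S_\ell$. By part (b) and \eref{smooth},
\[
\ave{a\,\mathbf 1_{H^c}}\le o(r)+C_{\ell,\delta}h+C\ell^2f=o(r).
\]
So $H$ has probability tending to one given rain at $x$.

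On $H$, condition on $\G_t$, on all seeds of cycle $t$, and on readiness outside $S_\ell$. Readiness inside $S_\ell$ has a product law. Its density with respect to critical percolation tends uniformly to one as $\delta\to0$. We may therefore replace it by critical percolation, even under further conditioning.

The event $a_t(x)=1$ is increasing. By Harris' inequality and Fact~4, given this event there are open circuits in both $S_n\setminus S_k$ and $S_\ell\setminus S_m$, except with probability at most $C(k/n)^c+C(m/\ell)^c$. Condition on the outermost open circuit in $S_\ell\setminus S_m$ and on everything outside it. The only remaining constraint inside is that $x$ be joined to this circuit. By Fact~5, the law in $S_n$ approaches the incipient infinite cluster measure as $m\to\infty$.

When the inner circuit is present, a site of $S_k$ rains exactly when it is joined to $x$ within $S_n$, since all seeds lie outside. Under the limiting measure, the same criterion decides membership of the infinite cluster, and the same bound applies to the absence of the circuit. Take the slow limit, then $\delta\to0$, and then $\ell$, $m$ and $n$ to infinity in that order. This proves convergence on $S_k$ for every $k$.\hfill$\square$

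\end{document}
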